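\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Almost sure scattering at critical regularity]{Almost sure global
existence and scattering at critical regularity for a nonlinear
Schr\"odinger equation on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defocusing cubic Schr\"odinger equation on $\R^3$ is conjectured to
scatter for all data in $\dot H^{1/2}$. We prove an almost sure form of this
conjecture. Expand an arbitrary $f\in\dot H^{1/2}(\R^3)$ in Fourier series on
dyadic annuli. For almost every change of signs of the coefficients the
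solution is global and scatters, and its spacetime norm obeys a tail bound
which depends only on $\|f\|_{\dot H^{1/2}}$. We assume no smallness, no
symmetry and no finiteness of mass. Almost sure scattering also holds in
$\dot H^s$ for every $0\le s<\frac12$. The main new estimate is a
deterministic, scale invariant spacetime bound which involves no derivatives
of the data.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Consider the defocusing cubic initial value problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u=F(u):=|u|^2u,\qquad u(0)=u_0,\qquad
(t,x)\in\R\times\R^3 .
\end{equation}
The equation is invariant under
\begin{equation}\label{scaling}
u\mapsto u^{R}(t,x)=R\,u(R^2t,Rx),
\end{equation}
and so are the $\dot H^{1/2}$ norm of the data and the norm of the space
\[
X(I)=L^8_tL^4_x(I\times\R^3).
\]
The problem is locally well-posed in $\dot H^{1/2}$ \cite{CW}. Colliander,
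Keel, Staffilani, Takaoka and Tao \cite{CKSTT} proved scattering in $H^s$ for
$s>\frac45$, and recorded the conjecture that every solution supplied by the
local theory is global. In its scale invariant form (see \cite{KM,SZ}) the
conjecture says that every $u_0\in\dot H^{1/2}$ has a global solution which
scatters. Both the mass and the energy of such a solution may be infinite.

We fix some terminology. Let $S(t)=e^{it\Delta}$. A \emph{solution} on an
interval $I\ni0$ is a function $u$, lying in $X(I')$ for each compact
$I'\subset I$, such that
\[
u(t)=S(t)u_0-i\int_0^tS(t-t')F(u(t'))\,dt'.
\]
It \emph{scatters in $\dot H^s$} if $S(-t)u(t)$ converges in $\dot H^s$ as
$t\to+\infty$ and as $t\to-\infty$.

Next we describe the randomization. Take $\beta\in C_c^\infty(\{|x|<2\})$ equal
to $1$ on $\{|x|\le1\}$. Put $\beta_1=\beta$ and
$\beta_L(x)=\beta(x/L)-\beta(2x/L)$ for $L=2,4,8,\dots$. Choose
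$\chi_1\in C_c^\infty(\{|y|<3\})$ equal to $1$ on $\{|y|\le2\}$, and let
$\chi_2=\chi_4=\cdots$ be one function in $C_c^\infty(\{\frac13<|y|<3\})$
equal to $1$ on $\{\frac12\le|y|\le2\}$. Given $f$, let $c_{L,k}$, $k\in\Z^3$,
be the Fourier coefficients on $[-\pi,\pi]^3$ of $y\mapsto L(\beta_Lf)(Ly)$.
Then
\[
f=\sum_{L,k}c_{L,k}\,e_{L,k},\qquad
e_{L,k}(x)=L^{-1}\chi_L(x/L)\,e^{ik\cdot x/L}.
\]
Let $g_{L,k}$ be either independent uniformly distributed signs, or independent
standard complex Gaussians, on a probability space $\Omega$. We set
\begin{equation}\label{random}
f^\omega=\sum_{L,k}g_{L,k}(\omega)\,c_{L,k}\,e_{L,k}.
\end{equation}

\begin{theorem}\label{main}
Let $0\le s\le\frac12$ and $f\in\dot H^s(\R^3)$. Almost surely the following
holds for all $\phi\in H^{1/2}$ with $x\phi\in L^2$. The problem \eqref{nls}
with $u_0=f^\omega+\phi$ has a unique global solution $u$. This solution lies
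in $X(\R)\cap C(\R;\dot H^s)$ and scatters in $\dot H^s$.

If $s>0$ and $\phi=0$, then for every $\lambda>0$ we have
\begin{equation}\label{tail}
\|u\|_{X(\R)}\le\exp\Big(C\big(1+\lambda\|f\|_{\dot H^s}\big)^{8/3}\Big)
\end{equation}
with probability at least $1-Ce^{-c\lambda^2}$. Here $C,c>0$ depend only on
$s$ and the cutoffs.
\end{theorem}

The principal case is $s=\frac12$. There the freedom to add $\phi$ means that
$f$ may be left unchanged on any bounded set, so that randomness is needed only
near spatial infinity. The randomization gains nothing on the Sobolev scale, at
high or at low frequency. Indeed
$\mathbb E\|f^\omega\|_{\dot H^\sigma}^2\sim\|f\|_{\dot H^\sigma}^2$ for
$0\le\sigma\le1$, by \eqref{frame} below. In the Gaussian case, the zero-one
law and Fernique's theorem then show that $f\notin\dot H^\sigma$ implies
$f^\omega\notin\dot H^\sigma$ almost surely. What the randomization does improve
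is the pointwise size of the free evolution.

The conjecture for \emph{every} nonradial datum in $\dot H^{1/2}$ is not proved
here. Our argument does not apply when the free evolution has infinitely many
concentrations whose distance from the origin is arbitrarily large compared
with their width.

The critical case of Theorem \ref{main} rests on the following deterministic
estimate. The absolute constant $\eta_0$ comes from Lemma \ref{local}.

\begin{theorem}\label{apriori}
Let $A\ge1$ and $R_0\in2^{\Z}$. Let $u$ be the solution with Schwartz data
$u_0$, where $\|S(t)u_0\|_{X([0,R_0^2])}\le\eta_0$. Suppose that for each dyadic
$R\ge R_0$ we are given a splitting $u_0=v_R+w_R$ into Schwartz functions. Put
\begin{equation}\label{epsR}
\eps_R=R^{-\frac12}\|v_R\|_2+R^{-\frac32}\|xv_R\|_2
+R^{\frac14}\|S(t)w_R\|_{L^\infty_tL^4_x}+R\,\|S(t)w_R\|_{L^\infty_{t,x}},
\end{equation}
and assume
\begin{equation}\label{hyp}
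\sum_{R\ge R_0}\eps_R^2\le A^2,\qquad
\sup_{R\ge R_0}\|S(t)(xw_R)\|_{L^\infty_{t,x}}\le A .
\end{equation}
Then $\|u\|_{X([0,\infty))}\le\exp(CA^{8/3})$, with $C$ an absolute constant.
\end{theorem}

One should think of $v_R$ and $w_R$ as the parts of $u_0$ inside and outside
the ball of radius $R$. The bound does not depend on $R_0$, and $A$ need not be
small.

We now compare these statements with earlier work. Scattering in $H^1$ is due to
Ginibre and Velo \cite{GV85}, and the first results below $H^1$ to Bourgain
\cite{B98}. The threshold $\frac45$ of \cite{CKSTT} was lowered by Dodson
\cite{D1} and by Su \cite{Su}, and Su and Zhao \cite{SZ} recently reached every
$s>\frac12$. In $\dot H^{1/2}$, Kenig and Merle \cite{KM} proved scattering
under the assumption that the critical norm stays bounded. Unconditional results
for more regular or more localized critical data appear in \cite{D2,D3,SW}.
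Chen, Shen, Su, Wu and Zhao \cite{CSSWZ} have now proved the conjecture for
radial data. Their proof uses radial symmetry throughout.

The random data theory goes back to Bourgain \cite{B96} and to Burq and Tzvetkov
\cite{BT}. For \eqref{nls} with the Wiener randomization on unit frequency
cubes, B\'enyi, Oh and Pocovnicu \cite{BOP} obtained local and small data
results. Camps \cite{Camps} and Shen, Soffer and Wu \cite{SSW1} proved almost
sure scattering for Wiener randomizations of large \emph{radial} functions in
$H^s$, for certain $0<s<\frac12$. Those data have finite mass. The randomization
\eqref{random} is finer than Wiener's, since it uses frequency cubes of side
$1/L$ at distance $L$, so Theorem \ref{main} does not contain those results. It
is a version, adapted to dilations, of Bringmann's phase space randomization
\cite{Br}. Narrow frequency cubes were used for the energy-critical equation in
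\cite{SSW2}.

The proof takes several ingredients from the literature. We use the interaction
Morawetz inequality of \cite{CKSTT} and the pseudoconformal law of \cite{GV79}.
The splitting $u_0=v_R+w_R$ is Bourgain's Fourier truncation \cite{B98}, read in
pseudoconformal variables. Dodson \cite{D3} estimated the pseudoconformal energy
of a radial solution after subtracting a free wave. Quartic corrections to such
energies appear in \cite{D2,SW,CSSWZ}, and \cite{CSSWZ} also uses square
summability to select a favorable scale.

The new point is the way in which these are combined. We let the quantity
$\int_0^t\|u\|_4^2\,dt'$ determine where the data are cut. As long as it is at
most $R^{3/2}$ and $t\le R^2$, we control the mass and the pseudoconformal
energy of $u-S(t)w_R$. If $\eps_R$ is small, the Morawetz inequality then forces
this quantity to grow no faster than the self-similar rate $t^{3/4}$. By
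\eqref{hyp} this happens at all but $O(A^{8/3})$ dyadic scales.

Section 2 contains the form of the Morawetz inequality that we need, and Section
3 the almost conservation law. Section 4 treats the free evolution of
$f^\omega$. Both theorems are proved in Section 5.

We end the introduction with notation and the local theory. We write
$a\lesssim b$ for $a\le Cb$, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$,
$\langle k\rangle=(1+|k|^2)^{1/2}$, and $(a,b)=\re\int a\bar b$. The operator
$J=x+2it\nabla$ satisfies $JS(t)=S(t)x$. Schwartz data give global solutions
which are Schwartz in $x$, locally uniformly in $t$; see \cite{Caz,Tao}. The
following facts are standard.

\begin{lemma}\label{local}
There is $\eta_0>0$ such that the following hold on any interval $I\ni0$.
\begin{enumerate}
\item[(i)] If $\|S(t)u_0\|_{X(I)}\le\eta_0$, there is a solution with
$\|u\|_{X(I)}\le1$.
\item[(ii)] Two solutions with $X(I)$ norms at most $B$ satisfy
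$\|u-u'\|_{X(I)}\le C(B)\|S(t)(u_0-u_0')\|_{X(I)}$. In particular solutions are
unique.
\item[(iii)] If $u_0$ is Schwartz, $\|u\|_{X(I)}\le B$ and $0\le s\le1$, then
\[
\||\nabla|^sF(u)\|_{L^{8/5}_tL^{4/3}_x(I\times\R^3)}\le C(B)\|u_0\|_{\dot H^s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|S(t)\|_{L^{4/3}\to L^4}\lesssim|t|^{-3/4}$. By fractional integration
in time, the Duhamel operator maps $L^{8/3}_tL^{4/3}_x$ to $X$. Contraction gives
(i). For (ii), cut $I$ into $O(1+B^8)$ intervals on which $u$ and $u'$ are small
in $X$, and estimate the difference on these intervals in turn, always writing
Duhamel's formula from time $0$. For (iii), use the same intervals, the
Strichartz estimates for the admissible pair $(\frac83,4)$, and the product rule
$\||\nabla|^sF(u)\|_{L^{8/5}_tL^{4/3}_x}\lesssim
\|u\|_X^2\||\nabla|^su\|_{L^{8/3}_tL^4_x}$.
\end{proof}

\section{The interaction Morawetz inequality in pseudoconformal variables}

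For $t>0$ put $\tau=-1/t$ and $y=x/t$. To a function $v$ we associate the
function $V$ defined by
\begin{equation}\label{pc}
v(t,x)=t^{-3/2}e^{i|x|^2/4t}\,V(\tau,y).
\end{equation}
Direct computation gives
\begin{equation}\label{pc2}
\begin{aligned}
(i\partial_t+\Delta_x)v&=t^{-7/2}e^{i|x|^2/4t}(i\partial_\tau+\Delta_y)V,\\
Jv&=2i\,t^{-3/2}e^{i|x|^2/4t}\,\nabla_yV .
\end{aligned}
\end{equation}
We also have $d\tau=t^{-2}dt$ and
\begin{equation}\label{pc3}
\|V\|_2=\|v\|_2,\qquad \|\nabla V\|_2=\tfrac12\|Jv\|_2,\qquad
\|V\|_4^4=t^3\|v\|_4^4,\qquad \|V\|_6^6=t^6\|v\|_6^6 .
\end{equation}

\begin{proposition}\label{morawetz}
Let $v$ be a Schwartz solution of $i\partial_tv+\Delta v=F(v)+e$ on $[0,T]$, and
put $m=\|v(0)\|_2+\|e\|_{L^1_tL^2_x}$. Then $\|v\|_{L^\infty_tL^2_x}\le m$ and
\[
\int_0^Tt\,\|v(t)\|_4^4\,dt\lesssim m^3\,\|Jv\|_{L^\infty_tL^2_x}.
\]
\end{proposition}

\begin{proof}
The first claim follows from $\frac{d}{dt}\|v\|_2^2=2\im\int e\bar v$. For the
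second, consider the interaction potential
\[
M[V]=\iint|V(z)|^2\,\frac{y-z}{|y-z|}\cdot\im(\bar V\nabla V)(y)\,dy\,dz .
\]
It satisfies $|M[V]|\le\|V\|_2^3\|\nabla V\|_2$. By
\cite[Proposition 2.2]{CKSTT}, for every Schwartz function $V$ and every constant
$\mu\ge0$ its real differential obeys
\begin{equation}\label{monotone}
dM[V]\big(i\Delta V-i\mu F(V)\big)\ge c\,\|V\|_4^4,
\end{equation}
where $c>0$ is absolute. We also have
\begin{equation}\label{differential}
|dM[V](h)|\lesssim\|V\|_2^2\,\|\nabla V\|_2\,\|h\|_2 .
\end{equation}
Indeed, the terms in which $h$ is not differentiated are bounded by
Cauchy--Schwarz. In the remaining term we integrate by parts, and use
$\nabla_y\cdot\frac{y-z}{|y-z|}=\frac2{|y-z|}$ and Hardy's inequality.

Now let $V$ be given by \eqref{pc}. By \eqref{pc2},
\[
i\partial_\tau V+\Delta V=|\tau|F(V)+E,\qquad \|E(\tau)\|_2=t^2\|e(t)\|_2 .
\]
In particular $\|E\|_{L^1_\tau L^2_y}\le m$. Apply \eqref{monotone} at each fixed
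time with $\mu=|\tau|$, and apply \eqref{differential} with $h=-iE$. Integrating
over compact subintervals of $(-\infty,-1/T]$ and exhausting, we get
\[
\int_{-\infty}^{-1/T}\|V\|_4^4\,d\tau\lesssim m^3\sup_\tau\|\nabla V\|_2 .
\]
By \eqref{pc3} this is the claim.
\end{proof}

\section{Almost Conservation Law}

In this section $u$ is a Schwartz solution of \eqref{nls}, $w=S(t)w_0$ with $w_0$
Schwartz, and $v=u-w$. We must avoid any dependence on $\|w_0\|_2$ or
$\|xw_0\|_2$. For this reason we remove from the potential energy its constant
and linear parts in $v$. Set
\[
B(v,w)=\tfrac14|v+w|^4-\tfrac14|w|^4-\re\big(F(w)\bar v\big),\qquad
H(t)=\tfrac18\|Jv\|_2^2+t^2\int B(v,w)\,dx .
\]
With $a=\re(\bar wv)$ we have
\[
B=\tfrac12|v|^2|w|^2+a^2+a|v|^2+\tfrac14|v|^4
\ge\tfrac32a^2+a|v|^2+\tfrac14|v|^4\ge\tfrac1{12}|v|^4 .
\]
Together with \eqref{pc3} and Sobolev's inequality, this gives
\begin{equation}\label{coercive}
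\|Jv\|_2^2+t^2\|v\|_4^4+t^2\|v\|_6^2\lesssim H(t).
\end{equation}
We also record that
\begin{equation}\label{forcing}
i\partial_tv+\Delta v=F(v)+e,\qquad |e|\lesssim|w|\,(|v|^2+|w|^2).
\end{equation}

\begin{lemma}\label{increment}
For $t>0$,
\[
H'(t)\le C\int\Big\{\big(|Jw|\,|Jv|+t^2|w|^3|v|\big)\big(|v|^2+|w|^2\big)
+|Jw|^2|v|^2\Big\}\,dx .
\]
\end{lemma}

\begin{proof}
Let $U,V,W$ correspond to $u,v,w$ under \eqref{pc}. Then
$W_\tau=i\Delta W$, $V_\tau=i\Delta V-i|\tau|F(U)$, and
\[
H=\tfrac12\|\nabla V\|_2^2+|\tau|\int B(V,W)\,dy .
\]
The gradient of this expression with respect to $V$ is
\[
-\Delta V+|\tau|\big(F(U)-F(W)\big)=iV_\tau-|\tau|F(W).
\]
Its gradient with respect to $W$ is $|\tau|N$, where
\[
N=F(U)-F(W)-2|W|^2V-W^2\bar V=2W|V|^2+\bar WV^2+|V|^2V .
\]
Now $(iV_\tau,V_\tau)=0$, $B\ge0$, and $|\tau|$ decreases as $\tau$ increases.
Hence
\begin{align*}
\frac{dH}{d\tau}&\le-|\tau|\big(F(W),V_\tau\big)+|\tau|\big(N,W_\tau\big)\\
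&=|\tau|\big(\nabla F(W),i\nabla V\big)
+\tau^2\big(F(W),i[F(U)-F(W)]\big)-|\tau|\big(\nabla N,i\nabla W\big).
\end{align*}
In the second line we used $(F(W),iF(W))=0$. Insert the pointwise bounds
\begin{gather*}
|\nabla F(W)|\lesssim|W|^2|\nabla W|,\qquad
|F(U)-F(W)|\lesssim|V|(|V|^2+|W|^2),\\
|\nabla N|\lesssim(|V|^2+|W|^2)|\nabla V|+|V|^2|\nabla W| .
\end{gather*}
On returning to the variables $(t,x)$, quartic integrals acquire a factor $t^3$
and sextic integrals a factor $t^6$. Since $|\tau|=1/t$ and
$d\tau/dt=t^{-2}$, the lemma follows.
\end{proof}

\begin{proposition}[Almost conservation law]\label{almost}
Let $R>0$ and $A\ge1$. Let $u_0=v_R+w_R$ be a splitting into Schwartz functions,
with $\eps_R$ as in \eqref{epsR}. Assume $\eps_R\le1$ and
$\|S(t)(xw_R)\|_{L^\infty_{t,x}}\le A$. If
\begin{equation}\label{clock}
T\le R^2\qquad\text{and}\qquad\int_0^T\|u(t)\|_4^2\,dt\le R^{3/2},
\end{equation}
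then
\begin{equation}\label{twobounds}
\sup_{0\le t\le T}t^2\|u(t)\|_4^4\lesssim A^2R^3,\qquad
\int_0^Tt\,\|u(t)\|_4^4\,dt\lesssim A\,\eps_R^3\,R^3 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{scaling} we may take $R=1$. Write $\eps=\eps_1$, $w=S(t)w_1$ and
$v=u-w$. Then $\|w\|_4+\|w\|_\infty\le\eps$ and $\|Jw\|_\infty\le A$ at all
times. By \eqref{clock}, the function $b(t)=\|v\|_4^2+\|w\|_4^2$ satisfies
$\int_0^Tb\lesssim1$. By \eqref{forcing} we have $\|e\|_2\lesssim\eps b$. So the
number $m$ in Proposition \ref{morawetz} is $O(\eps)$, and in particular
$\|v\|_2\lesssim\eps$ on $[0,T]$.

Lemma \ref{increment}, \eqref{coercive} and Cauchy--Schwarz now give
\[
H'\le C\big(A\,b\,H^{1/2}+\eps^4b+A^2\eps^2\big)\qquad\text{on }(0,T].
\]
The function $H$ is continuous on $[0,T]$, and $H(0)\le\eps^2$. Its maximum $H_*$
therefore satisfies $H_*\lesssim AH_*^{1/2}+A^2$, so $H_*\lesssim A^2$. By
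\eqref{coercive} and Proposition \ref{morawetz},
\[
\sup_{[0,T]}t^2\|v\|_4^4\lesssim A^2,\qquad
\int_0^Tt\|v\|_4^4\,dt\lesssim A\eps^3 .
\]
Since $\|w\|_4^4\le\eps^4$ and $T\le1$, the same bounds hold for $u$.
\end{proof}

\section{The free evolution of the random data}

For $0\le\sigma\le1$ and any coefficients $b_{L,k}$ we have
\begin{equation}\label{frame}
\begin{aligned}
\sum_{L,k}L^{1-2\sigma}\langle k\rangle^{2\sigma}|c_{L,k}|^2
&\lesssim\|f\|_{\dot H^\sigma}^2,\\
\Big\|\sum_{L,k}b_{L,k}e_{L,k}\Big\|_{\dot H^\sigma}^2
&\lesssim\sum_{L,k}L^{1-2\sigma}\langle k\rangle^{2\sigma}|b_{L,k}|^2 .
\end{aligned}
\end{equation}
For $\sigma=0$ and $\sigma=1$ these follow from Parseval's identity, the bounded
overlap of the annuli, and Hardy's inequality. Interpolation gives the other
cases. Note also that
$\|e_{L,k}\|_{\dot H^\sigma}^2\sim L^{1-2\sigma}\langle k\rangle^{2\sigma}$.

Fix $f\in\dot H^s$ with $0\le s\le\frac12$. By \eqref{frame}, the series
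\eqref{random} almost surely converges unconditionally in $\dot H^s$. For dyadic
$K\ge1$ define
\[
f_{L,K}=\sum_{K\le\langle k\rangle<2K}g_{L,k}c_{L,k}e_{L,k},\qquad
\gamma_{L,K}^2=\sum_{K\le\langle k\rangle<2K}|c_{L,k}|^2,
\]
and let
\[
f_n=\sum_{L,K\le2^n}f_{L,K}.
\]
Each $f_n$ is a Schwartz function. Since $L\ge1$ and $s\le\frac12$,
\begin{equation}\label{gamma}
\sum_{L,K}K^{2s}\gamma_{L,K}^2\lesssim\|f\|_{\dot H^s}^2 .
\end{equation}

We use the following consequence of the inequalities of Khintchine and Minkowski
(see \cite{BT}). If $Z=L^{p_1}_tL^{p_2}_x$ with $2\le p_1,p_2<\infty$, then for
all $q\ge2$ and all deterministic $h_j\in Z$,
\begin{equation}\label{khintchine}
\Big\|\sum_jg_jh_j\Big\|_{L^q(\Omega;Z)}
\le C_Z\sqrt q\,\Big(\sum_j\|h_j\|_Z^2\Big)^{1/2}.
\end{equation}
We combine it with the Galilean identity
\begin{equation}\label{galileo}
S(t)(e^{ik\cdot y}\psi)(y)=e^{ik\cdot y-it|k|^2}(S(t)\psi)(y-2tk).
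\end{equation}
By \eqref{galileo} and scaling, $\|S(t)e_{L,k}\|_{X(\R)}\lesssim1$. Hence
$S(t)f_n$ is Cauchy in $L^2(\Omega;X(\R))$. After passing to a fixed subsequence,
still denoted $f_n$, we have almost surely
\begin{equation}\label{convergence}
f_n\to f^\omega\ \text{ in }\dot H^s,\qquad
S(t)f_n\to S(t)f^\omega\ \text{ in }X(\R).
\end{equation}

Put $\varrho=|x|+|t|^{1/2}$. Let $\kappa_1=1$, and let
$\kappa_L=\min(\varrho/L,L/\varrho)$ for $L\ge2$.

\begin{lemma}\label{blocks}
Let $s>0$ and $\theta=s/10$. There are random variables $Y_{L,K}$ such that
$\|Y_{L,K}\|_{L^q(\Omega)}\lesssim\sqrt q\,K^{s/2}\gamma_{L,K}$ for all $q\ge2$,
and
\[
\|f_{L,K}\|_2\le L^{1/2}Y_{L,K},\qquad
L\,|S(t)f_{L,K}|+|S(t)(xf_{L,K})|\le Y_{L,K}\,\kappa_L^\theta
\quad\text{on }\R\times\R^3 .
\]
\end{lemma}

\begin{proof}
The $L^2$ bound follows from Parseval's identity. For the pointwise bound,
rescale by $L$ and drop $L$ from the notation. We must estimate
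\[
h(t,y)=\sum_{K\le\langle k\rangle<2K}g_kc_k\,S(t)(e^{ik\cdot y}\psi)(y),
\]
where $\psi$ is $\chi_L$ or one of the functions $y_j\chi_L$. Let $r=32/s$. The
function $S(t)\psi$ and its first derivatives lie in $L^r(\R^4)$. By
\eqref{khintchine} and \eqref{galileo},
\[
\|h\|_{L^q(\Omega;L^r)}+K^{-2}\|\nabla_{t,y}h\|_{L^q(\Omega;L^r)}
\lesssim\sqrt q\,\gamma_{L,K}.
\]
On $\R^4$ we have
$\|h\|_{L^\infty}\lesssim\|h\|_{L^r}^{1-4/r}\|\nabla_{t,y}h\|_{L^r}^{4/r}$.
Therefore
\begin{equation}\label{sup}
\big\|\sup|h|\big\|_{L^q(\Omega)}\lesssim\sqrt q\,K^{s/4}\gamma_{L,K}.
\end{equation}
This settles the case $L=1$.

Suppose $L\ge2$. Write $\varrho=|y|+|t|^{1/2}$ and
$\kappa=\min(\varrho,1/\varrho)$ in the rescaled variables. We claim that
\begin{equation}\label{crude}
|(S(t)\psi)(y-2tk)|\lesssim K\kappa .
\end{equation}
For $\varrho\le1$ this holds because $\psi(0)=0$ and $S(t)\psi$ is Lipschitz on
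$\R^4$. For $\varrho\ge1$, put $z=y-2tk$. We have
$|S(t)\psi|\lesssim\langle t\rangle^{-3/2}$, and the function
$zS(t)\psi=S(t)(z\psi)-2itS(t)\nabla\psi$ is bounded. Since
$\varrho\le|z|+2|t||k|+|t|^{1/2}$, the claim follows.

Summing \eqref{crude} over the $O(K^3)$ values of $k$ gives
\[
\big\|\sup(|h|/\kappa)\big\|_{L^q(\Omega)}\lesssim\sqrt q\,K^{5/2}\gamma_{L,K}.
\]
Finally, $\sup(|h|/\kappa^\theta)\le(\sup|h|)^{1-\theta}(\sup|h|/\kappa)^\theta$.
Since $\frac s4+\frac52\theta=\frac s2$, the lemma follows from \eqref{sup} and
H\"older's inequality.
\end{proof}

For $R\in2^{\Z}$, write $f_n=f_n^{\le R}+f_n^{>R}$, where the first part collects
the terms with $L\le R$.

\begin{proposition}\label{randomhyp}
Let $0<s\le\frac12$. There is a random variable $Y$ with
\begin{equation}\label{Ytail}
\mathbb P\big(Y>\lambda\|f\|_{\dot H^s}\big)\le Ce^{-c\lambda^2}
\qquad(\lambda>0)
\end{equation}
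such that, for every $n$, the splittings $v_R=f_n^{\le R}$, $w_R=f_n^{>R}$
satisfy
\[
\Big(\sum_{R\in2^{\Z}}\eps_R^2\Big)^{1/2}
+\sup_{R\in2^{\Z}}\|S(t)(xw_R)\|_{L^\infty_{t,x}}\lesssim Y .
\]
\end{proposition}

\begin{proof}
Put $Y=\sum_K(\sum_LY_{L,K}^2)^{1/2}$. By Lemma \ref{blocks} and \eqref{gamma},
\[
\|Y\|_{L^q(\Omega)}\lesssim\sqrt q\,\sum_KK^{-s/2}\|f\|_{\dot H^s}
\lesssim\sqrt q\,\|f\|_{\dot H^s}\qquad(q\ge2).
\]
Chebyshev's inequality with $q\sim\lambda^2$ gives \eqref{Ytail}.

The sequence $y_L=\sum_KY_{L,K}$ has $\ell^2$ norm at most $Y$. The function
$f_{L,K}$ is supported in $\{|x|\le3L\}$. Interpolating between its $L^2$ and
$L^\infty$ bounds gives $\|S(t)f_{L,K}\|_4\le L^{-1/4}Y_{L,K}$. Hence
\[
\eps_R\lesssim\sum_{L\le R}(L/R)^{1/2}y_L+\sum_{L>R}(R/L)^{1/4}y_L ,
\]
and Young's inequality bounds $\sum\eps_R^2$. Lastly,
$\sum_L\kappa_L^\theta\lesssim1$ at every point, so
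\[
|S(t)(xw_R)|\le\sum_K\Big(\sup_LY_{L,K}\Big)\sum_L\kappa_L^\theta\lesssim Y .
\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}

We begin with the uniform bound for smooth solutions.

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $Q(t)=\int_0^t\|u\|_4^2\,dt'$. For dyadic $R\ge R_0$ let
\[
T_R=\max\{t\le R^2:\ Q(t)\le R^{3/2}\}.
\]
This is the largest time allowed by \eqref{clock}, and it is nondecreasing in
$R$. Lemma \ref{local} gives $\|u\|_{X([0,R_0^2])}\le1$. By H\"older's inequality
$Q(R_0^2)\le R_0^{3/2}$, so $T_{R_0}=R_0^2$.

Call $R$ \emph{good} if $\eps_R\le c_0A^{-1/3}$, where $0<c_0\le1$ is an absolute
constant chosen below. By \eqref{hyp}, the number $\nu$ of scales which are not
good is at most $c_0^{-2}A^{8/3}$. We claim that
\begin{equation}\label{doubling}
T_R\ge4\,T_{R/2}\qquad\text{for every good }R>R_0 .
\end{equation}
If $T_R=R^2$ this is clear. Otherwise $Q(T_R)=R^{3/2}$, while
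$Q(T_{R/2})\le\frac12R^{3/2}$. Cauchy--Schwarz and Proposition \ref{almost} give
\[
\tfrac14R^3\le\Big(\int_{T_{R/2}}^{T_R}\|u\|_4^2\,dt\Big)^2
\le\log\frac{T_R}{T_{R/2}}\cdot\int_0^{T_R}t\|u\|_4^4\,dt
\le Cc_0^3R^3\log\frac{T_R}{T_{R/2}} .
\]
This proves \eqref{doubling} once $c_0$ is small enough. At the other scales we
use only $T_R\ge T_{R/2}$. It follows that
\begin{equation}\label{TR}
T_R\ge4^{-\nu}R^2\qquad\text{for all dyadic }R\ge R_0 .
\end{equation}

Let $\rho\ge R_0$ be dyadic. Among the $\nu+1$ dyadic numbers in
$[2^{\nu+1}\rho,2^{2\nu+1}\rho]$ there is a good one, which we call $R=R(\rho)$.
By \eqref{TR} we have $T_R\ge4\rho^2$. Multiplying the two bounds in
\eqref{twobounds}, we obtain
\[
\int_{\rho^2}^{4\rho^2}\|u\|_4^8\,dt\lesssim A^3(R/\rho)^6\eps_R^3
\lesssim2^{12\nu}A^3\,\eps_{R(\rho)}^2 .
\]
Each $R$ arises from at most $\nu+1$ values of $\rho$. Summing in $\rho$ and
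adding the interval $[0,R_0^2]$ gives
\[
\|u\|_{X([0,\infty))}^8\le1+C(\nu+1)2^{12\nu}A^5\le\exp(CA^{8/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work on the event where \eqref{convergence} holds. Given $\phi$, choose
Schwartz functions $\phi_n$ with $\phi_n\to\phi$ in $H^{1/2}$ and
$x\phi_n\to x\phi$ in $L^2$, taking $\phi_n=0$ if $\phi=0$. Let $u_n$ be the
solution with data $f_n+\phi_n$. By the Strichartz and Sobolev inequalities,
$S(t)\phi_n\to S(t)\phi$ in $X(\R)$. So $S(t)u_n(0)$ converges in $X(\R)$, and
there is $R_0\in2^{\Z}$ such that
\begin{equation}\label{start}
\|S(t)u_n(0)\|_{X([-R_0^2,R_0^2])}\le\eta_0\qquad\text{for all }n .
\end{equation}
We first show that a subsequence of $u_n$ is bounded in $X(\R)$. It is enough to
treat positive times, because $\bar u_n(-t)$ is also a solution and all our bounds
on free waves hold for both signs of $t$. None of the null sets that we remove
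will depend on $\phi$.

\smallskip
\noindent\textbf{Case 1: $0<s\le\frac12$.}
Use the splittings $v_R=f_n^{\le R}+\phi_n$ and $w_R=f_n^{>R}$ for $R\ge R_0$. By
Proposition \ref{randomhyp}, the hypotheses \eqref{hyp} hold with
\[
A=1+CY+C\sup_n\big(R_0^{-1/2}\|\phi_n\|_2+R_0^{-3/2}\|x\phi_n\|_2\big),
\]
which is finite whenever $Y$ is. Theorem \ref{apriori} gives
\begin{equation}\label{uniform}
\sup_n\|u_n\|_{X(\R)}\le\exp(CA^{8/3}).
\end{equation}

\smallskip
\noindent\textbf{Case 2: $s=0$.}
Now the free waves need not be bounded. On the other hand, finite mass gains a
power of $R$, and this allows us to replace $L^\infty$ by $L^r$ with $r=400$. For
dyadic $R\ge1$, let $w_n^R$ be the rescaling \eqref{scaling} of $S(t)f_n^{>R}$.
Put
\[
\zeta_{n,R}(t)=\|w_n^R\|_4+\|w_n^R\|_r+\|Jw_n^R\|_r .
\]
Let $L>R$. After this rescaling, the wave $S(t)e_{L,k}$ contributes
$O((L/R)^{3/r})$ to each of these three norms, uniformly in $t$ and $k$. By
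\eqref{frame} we have $\sum_k|c_{L,k}|^2\lesssim L^{-1}\|f\|_2^2$. So
\eqref{khintchine} gives
\[
\mathbb E\|\zeta_{n,R}\|_{L^r([-1,1])}\lesssim R^{-1/2}\|f\|_2 .
\]
By Fatou's lemma, $\liminf_n\sum_{R\ge1}R^{1/4}\|\zeta_{n,R}\|_{L^r([-1,1])}$ is
almost surely finite. Along a subsequence depending on $\omega$ we therefore have
\begin{equation}\label{zeta}
\|\zeta_{n,R}\|_{L^r([-1,1])}\lesssim R^{-1/4}.
\end{equation}
For the rest of this case the constants may depend on $\omega$, $\phi$ and $R_0$,
but not on $n$ or $R$.

Fix a large $R$. Write $w=w_n^R$, $v=u_n^R-w$ and $\zeta=\zeta_{n,R}$, and let
$H$ be as in Section 3. Put $G=\|v\|_2^2+H$. The functions $f_n^{\le R}$ are
bounded in $L^2$ by \eqref{frame}, and are supported in $\{|x|\le3R\}$. Hence
$G(0)\lesssim R^{-1}$.

Suppose that $G\le1$ on $[0,T]$, where $T\le1$. By \eqref{coercive},
$\|v\|_4^2+\|v\|_6\lesssim1/t$ there. Define $p_0,p_1,p_2$ by
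\[
\frac2{p_0}=\frac1{p_1}=\frac12-\frac1r,\qquad \frac1{p_2}=\frac12-\frac2r .
\]
Interpolation gives
\[
\|v\|_{p_0}^2\lesssim t^{-12/r}(1+\|v\|_4^2),\qquad
\|v\|_{p_1}^2+\|v\|_{p_2}\lesssim t^{-6/r},\qquad \|w\|_{p_0}\le\zeta .
\]
Thus \eqref{forcing}, Lemma \ref{increment} and H\"older's inequality yield
\begin{align*}
G'&\le C\big(\zeta+\zeta^3\|v\|_{p_2}\big)\big(\|v\|_{p_0}^2+\|w\|_{p_0}^2\big)
+C\zeta^2\|v\|_{p_1}^2\\
&\le C(\zeta+\zeta^5)\,t^{-18/r}\,(1+\|v\|_4^2).
\end{align*}
By \eqref{zeta}, the norm of $\zeta+\zeta^5$ in $L^{r/5}([0,1])$ is
$O(R^{-1/4})$. Let $t_R=R_0^2/R^2$. On $[0,t_R]$ the function $\|v\|_4^2$ is
bounded in $L^4_t$, by \eqref{start}, Lemma \ref{local} and \eqref{zeta}. For
$t\ge t_R$ we use $\|v\|_4^2\lesssim1/t$. H\"older's inequality in time now gives
\[
\sup_{[0,T]}G\lesssim R^{-1}+R^{-1/4}\big(1+t_R^{-23/r}\big)\lesssim R^{-1/8}.
\]
By continuity, this bound holds with $T=1$ for all $R\ge R_1$, where $R_1$ does
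not depend on $n$. From \eqref{coercive}, \eqref{zeta} and the scale invariance
of $X$ we conclude that
\[
\|u_n\|_{X([R_0^2,R_1^2])}\lesssim1,\qquad
\|u_n\|_{X([R^2/4,R^2])}\lesssim R^{-1/32}\quad(R\ge R_1).
\]
Summing over $R$ and using \eqref{start} on $[0,R_0^2]$, we find that the
subsequence $u_n$ is bounded in $X([0,\infty))$.

\smallskip
\noindent\textbf{Passage to the limit and scattering.}
In both cases, Lemma \ref{local}(ii) shows that the bounded subsequence is Cauchy
in $X(\R)$. Let $u$ be its limit. Then $F(u_n)\to F(u)$ in $L^{8/3}_tL^{4/3}_x$,
so $u$ is a global solution with data $f^\omega+\phi$. It is unique by Lemma
\ref{local}(ii). When $s>0$ and $\phi=0$ we have $A=1+CY$, and \eqref{tail}
follows from \eqref{uniform} and \eqref{Ytail}.

The data $u_n(0)$ are bounded in $\dot H^s$. By Lemma \ref{local}(iii) and weak
compactness, $|\nabla|^sF(u)\in L^{8/5}_tL^{4/3}_x(\R\times\R^3)$. For
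$t_1<t_2$, the dual Strichartz estimate gives
\[
\|S(-t_2)u(t_2)-S(-t_1)u(t_1)\|_{\dot H^s}
\lesssim\||\nabla|^sF(u)\|_{L^{8/5}_tL^{4/3}_x([t_1,t_2]\times\R^3)} .
\]
Hence $u\in C(\R;\dot H^s)$, and $S(-t)u(t)$ converges in $\dot H^s$ as
$t\to\pm\infty$.
\end{proof}

\end{document}
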